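\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{R})}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title[The smooth Liv\v{s}ic problem over a twist map]
{The smooth Liv\v{s}ic problem over the integrable twist map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected Lie groups $G$ for which every smooth $G$-valued cocycle over the map $(\theta,I)\mapsto(\theta+I,I)$ with trivial periodic data is a smooth coboundary: they are the amenable ones. For $G=\SL$ we construct a smooth cocycle with trivial periodic data whose Lyapunov exponent equals $1$ on a set of invariant circles of nearly full measure.
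\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the non-commutative coboundary equation over the integrable twist map of the annulus. We begin by describing the problem and our answer to it.

Let $\T=\R/\Z$, let $J\subset\R$ be a non-empty open interval, and let
\[
F\colon\T\times J\to\T\times J,\qquad F(\theta,I)=(\theta+I,I).
\]
Let $G$ be a connected Lie group with unit $e$. A {\it cocycle} is a $C^\infty$ map $A\colon\T\times J\to G$, and we write $A^{(n)}=(A\circ F^{n-1})\cdots(A\circ F)A$. We call $A$ a {\it smooth coboundary} if the equation
\begin{equation}\label{eq:cob}
A=(B\circ F)\,B^{-1}
\end{equation}
has a $C^\infty$ solution $B\colon\T\times J\to G$. Such a cocycle has {\it trivial periodic data}:
\[
A^{(n)}(\theta,I)=e\quad\text{whenever } nI\in\Z .
\]

Over transitive hyperbolic systems, trivial periodic data imply solvability. This is Liv\v{s}ic's theorem \cite{Li}. It was extended to all matrix groups by Kalinin \cite{Ka}, and to groups of diffeomorphisms in \cite{KP}, \cite{AKL}. The map $F$ also has dense periodic points, but it has no hyperbolicity, and on each irrational circle \eqref{eq:cob} is a small divisor problem. The commutative equation, which goes back to Poincar\'e, was treated by de la Llave \cite{L}. For non-commutative groups, de la Llave and Saprykina \cite{LS} proved a Liv\v{s}ic theorem over $F$, and over its analogue in any dimension. Their theorem is perturbative and analytic: it concerns real-analytic cocycles which depend analytically on a small parameter and have trivial periodic data for all its values. It leaves open the direct counterpart of the theorems of Liv\v{s}ic and Kalinin.

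\begin{problem}\label{prob}
Is every $C^\infty$ cocycle over $F$ with trivial periodic data a coboundary?
\end{problem}

We answer this for every connected Lie group.

\begin{theorem}\label{thm:class}
Let $G$ be a connected Lie group with solvable radical $R$. The following are equivalent.\\
$(i)$ Every cocycle $\T\times J\to G$ with trivial periodic data is a smooth coboundary.\\
$(ii)$ For every such cocycle there is a measurable $B$ satisfying \eqref{eq:cob} almost everywhere.\\
$(iii)$ The group $G/R$ is compact, that is, $G$ is amenable.
\end{theorem}

Note that $(i)$ involves no smallness assumption, and that the solution is smooth across the circles with Liouville rotation number. The negative part of Theorem \ref{thm:class} comes from the following example. For a matrix cocycle, the Lyapunov exponent on the circle $\T\times\{I\}$ is
\[
\Lambda(I)=\lim_{n\to\infty}\frac1n\int_\T\log\|A^{(n)}(\theta,I)\|\,d\theta .
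\]

\begin{theorem}\label{thm:example}
Let $\gamma>0$ and $\tau\geq1$, and let $K\subset\R$ be a compact set such that $\dist(qI,\Z)\geq\gamma q^{-\tau}$ for all $I\in K$ and all integers $q\geq1$. Then there is a $C^\infty$ cocycle $A\colon\T\times\R\to\SL$ with trivial periodic data such that $\Lambda(I)=1$ for every $I\in K$. Over $\T\times(\R\setminus K)$ it is a smooth coboundary.
\end{theorem}

Note that $K$ can fill a given bounded interval up to a set of arbitrarily small measure. It could not be replaced by a set of full measure: for any $G$, trivial periodic data give a smooth solution near every rational circle (Proposition \ref{prop:rational}). The example shows that the approximation of Lyapunov exponents by periodic ones, which is the main step in \cite{Ka}, fails over $F$. No such example is real-analytic, by the continuity theorem of \cite{AJS}. By letting $A$ depend on $(\theta_1,I_1)$ only, one also obtains a negative answer to Problem \ref{prob} on $\T^d\times\R^d$ for every $d$. Our positive results concern $d=1$.

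The closest earlier examples are those of Wang and You \cite{WY1}, \cite{WY2}, which build on work of Young \cite{Y}. They show that, over a fixed rotation, the Lyapunov exponent is discontinuous in the $C^\infty$ topology and its positivity is not an open condition. In Theorem \ref{thm:example} the rotation varies, the cocycle depends smoothly on it, and the periodic products equal the identity at all rational frequencies at once.

Let us outline the proofs. In the linearized equation, the $k$-th Fourier coefficient has to be divided by $e^{2\pi ikI}-1$. If the coefficient vanishes at the zeros of this function, then the quotient can be estimated for all $I$, with no arithmetic condition. This division is used in \cite{L}, \cite{LS}, and by Koike \cite{Ko} for families of flat line bundles. Combined with a Newton scheme, it solves \eqref{eq:cob} near the identity. For compact groups we reduce to that case by renormalization, following Rychlik \cite{R}, Krikorian \cite{Kr} and Avila--Krikorian \cite{AK}; the periodic data force the degree of Fr\k{a}czek \cite{F} to vanish.

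The example is a limit of coboundaries $(B_n\circ F)B_n^{-1}$, as in the method of Anosov and Katok \cite{AnK}. The map $B_n$ has a very large diagonal factor. Conjugation by it contracts upper unipotent matrices in some regions and lower unipotent matrices in others, and orbits visit these regions alternately. We write the next correction as a word in unipotent matrices and place each letter in a region where it is contracted. A very large change of $B_n$ then changes the cocycle by an exponentially small amount.

In \S 2 we collect four elementary tools. In \S 3 we state the result near the identity as Theorem \ref{thm:local}. In \S 4 we apply it in two situations, and in \S 5 we prove it. In \S 6 we construct the example and prove Theorems \ref{thm:class} and \ref{thm:example}. The construction uses only \S\ref{sec:unip} from the earlier sections.

\section{Preliminaries}

\subsection{Conjugation and gluing}

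A {\it conjugate} of $A$ is a cocycle $(H\circ F)^{-1}AH$ with $H$ smooth. Conjugation preserves both the triviality of periodic data and the property of being a smooth coboundary. We say that $A$ is {\it solvable near} $I_0$ if \eqref{eq:cob} has a smooth solution over $\T\times J'$ for some open interval $J'\ni I_0$.

\begin{lemma}\label{lem:glue}
If $A$ is solvable near every point of $J$, then it is a smooth coboundary.
\end{lemma}

\begin{proof}
If $B$ and $B'$ are solutions over the same interval, then $B^{-1}B'$ is $F$-invariant. Hence it is independent of $\theta$ for irrational $I$, and by continuity for all $I$. Therefore the normalized local solutions $B(\theta,I)B(0,I)^{-1}$ agree on overlaps.
\end{proof}

\subsection{Renormalization}\label{sec:renorm}

Regard $A$ as a map on $\R\times J$, and put $A^{(0)}=e$ and $A^{(-n)}=(A^{(n)}\circ F^{-n})^{-1}$. For $u=(m,n)\in\Z^2$, let $\ell_u(I)=m+nI$ and $A_u=A^{(n)}$. Then
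\begin{equation}\label{eq:Z2}
A_{u+u'}(\theta,I)=A_u(\theta+\ell_{u'}(I),I)\,A_{u'}(\theta,I).
\end{equation}
The periodic data are trivial exactly when $A_u=e$ wherever $\ell_u=0$.

Let $(v,w)$ be a basis of $\Z^2$ and let $\theta_0\in\R$. Over an interval on which $\ell_v\neq0$, use the coordinates
\[
x=\frac{\theta-\theta_0}{\ell_v(I)},\qquad \alpha=\frac{\ell_w(I)}{\ell_v(I)}.
\]
In them $v$ and $w$ act by $x\mapsto x+1$ and $x\mapsto x+\alpha$. Since $G$ is connected, we can choose a smooth map $P(x,\alpha)$ for $0\leq x\leq1$ which equals $e$ near $x=0$ and $A_v(x-1,\alpha)$ near $x=1$. The rule $P(x+1,\alpha)=A_v(x,\alpha)P(x,\alpha)$ extends it smoothly to all $x$. Put
\[
A'(x,\alpha)=P(x+\alpha,\alpha)^{-1}A_w(x,\alpha)P(x,\alpha).
\]

\begin{lemma}\label{lem:renorm}
The map $A'$ is $1$-periodic in $x$, and it has trivial periodic data if $A$ does. If $A'$ is solvable near $\alpha(I_0)$, then $A$ is solvable near $I_0$.
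\end{lemma}

\begin{proof}
Conjugating every $A_u$ by $P$ gives a family $A'_u$ which satisfies \eqref{eq:Z2}, with $A'_v=e$ and $A'_w=A'$. Computing $A'_{v+w}$ in two ways gives the periodicity. Moreover $A'_{mv+nw}=(A')^{(n)}$, and $\ell_{mv+nw}=0$ exactly when $m+n\alpha=0$. This proves the first assertion.

If $B'$ is a solution for $A'$, then $B=PB'$ satisfies $B(\theta+\ell_u,I)=A_u(\theta,I)B(\theta,I)$ for $u=v,w$, and hence for all $u$. The case $u=(1,0)$ says that $B$ is $1$-periodic in $\theta$, and the case $u=(0,1)$ is \eqref{eq:cob}.
\end{proof}

\subsection{The linear equation}\label{sec:linear}

Fix integers $L\geq1$ and $j$. We identify the annulus $\T\times[(j-1)/L,(j+1)/L]$ with $\Omega=\T\times[-1,1]$ by $I=(j+\xi)/L$. Until the end of \S 5, $\|\cdot\|_r$ denotes the $C^r$ norm in the variables $(\theta,\xi)$, and constants do not depend on $j$ or $L$. Note that $\|a\circ F\|_r\leq C_r\|a\|_r$.

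For a smooth function $a$ on $\Omega$ with values in a finite-dimensional real vector space, write $a=\sum_k\hat a_k(\xi)e^{2\pi ik\theta}$. For $k\neq0$, let $Z_k$ be the set of zeros in $[-1,1]$ of
\[
d_k(\xi)=e^{2\pi ik(j+\xi)/L}-1.
\]
A maximum over the empty set is understood to be $0$.

\begin{lemma}\label{lem:linear}
There are linear operators $\mathcal R$ and $\mathcal E$ such that $a=(\mathcal Ra)\circ F-\mathcal Ra+\mathcal Ea$ and
\[
\|\mathcal Ra\|_r\leq C_rL\|a\|_{r+2},\qquad
\|\mathcal Ea\|_0\leq\max_{[-1,1]}|\hat a_0|+\sum_{k\neq0}\max_{Z_k}|\hat a_k| .
\]
\end{lemma}

\begin{proof}
Take an even smooth function $\chi\colon\R\to[0,1]$ supported in $(-1/2,1/2)$ with $\chi(0)=1$. For $k\neq0$ put
\[
e_k(\xi)=\sum_{\zeta\in Z_k}\hat a_k(\zeta)\chi(k(\xi-\zeta)),\qquad b_k=\frac{\hat a_k-e_k}{d_k},
\]
and define $\mathcal Ra=\sum_{k\neq0}b_ke^{2\pi ik\theta}$ and $\mathcal Ea=\hat a_0+\sum_{k\neq0}e_ke^{2\pi ik\theta}$.

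In the variable $t=|k|\xi$, all real zeros of $d_k$ are integers. So the terms of $e_k$ have disjoint supports, which gives the bound for $\mathcal E$. Also, a zero within distance $1/2$ of the domain $[-|k|,|k|]$ belongs to this domain. Within distance $1/2$ of a zero $t_0$, the $t$-derivatives of $(t-t_0)/d_k$ up to order $r$ are bounded by $C_rL$. At points at distance at least $1/2$ from all zeros, the same holds for $1/d_k$. Since $\hat a_k-e_k$ vanishes on $Z_k$, we get for $l\leq r$
\[
|\partial_t^lb_k|\leq C_rL\max_{m\leq r+1}\sup|\partial_t^m\hat a_k|\leq C_rL|k|^{-r-2}\|a\|_{r+2}.
\]
Hence $\|b_ke^{2\pi ik\theta}\|_r\leq C_rLk^{-2}\|a\|_{r+2}$, and we sum over $k$.
\end{proof}

\begin{corollary}\label{cor:vector}
A cocycle with values in $\R^m$ and trivial periodic data is a smooth coboundary.
\end{corollary}

\begin{proof}
We have $\sum_{l<n}a\circ F^l=0$ where $nI\in\Z$. Taking Fourier coefficients shows that $\hat a_k=0$ on $Z_k$ and that $\hat a_0=0$ at rational points. So $\mathcal Ea=0$, and Lemma \ref{lem:glue} applies.
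\end{proof}

\subsection{Diagonal matrices as words in unipotent matrices}\label{sec:unip}

Put
\[
D(u)=\begin{pmatrix}e^u&0\\0&e^{-u}\end{pmatrix},\qquad
U_+(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
U_-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Write $U_i=U_+$ for odd $i$ and $U_i=U_-$ for even $i$. Then
\begin{equation}\label{eq:contract}
D((-1)^iM)\,U_i(t)\,D((-1)^iM)^{-1}=U_i(e^{-2M}t).
\end{equation}

Let $k\geq8$ be even. For real $s$ and $\psi\in[0,1]$, put $t=2\sinh s$ and
\begin{equation}\label{eq:g}
\begin{gathered}
g_1=-g_{k-1}=-\frac{\psi}{2\cosh s},\qquad g_2=t+\psi e^{-s},\\
g_3=\dots=g_{k-3}=t,\qquad g_{k-2}=-\psi e^{-s}.
\end{gathered}
\end{equation}
These functions and each of their derivatives in $(s,\psi)$ are $O(e^{|s|})$, and the functions vanish at $s=\psi=0$.

\begin{lemma}\label{lem:word}
If $\psi=1$ or $s=0$, then $U_{k-1}(g_{k-1})\cdots U_1(g_1)=D((k-4)s)$.
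\end{lemma}

\begin{proof}
The product equals $H^{-1}(U_+(t)U_-(t))^{(k-4)/2}H$ with $H=U_-(\psi e^{-s})U_+(g_1)$. If $s=0$, this is the identity. If $\psi=1$, the columns of $H$ are proportional to $(1,e^{-s})$ and $(-e^{-s},1)$. These are eigenvectors of
$U_+(t)U_-(t)=\left(\begin{smallmatrix}1+t^2&t\\t&1\end{smallmatrix}\right)$
with eigenvalues $e^{2s}$ and $e^{-2s}$.
\end{proof}

\section{The result for cocycles near the identity}

We keep the notation of \S\ref{sec:linear}. Let $\mathfrak g$ be the Lie algebra of $G$, with a fixed norm.

\begin{theorem}\label{thm:local}
There is $\varepsilon_0>0$, depending only on $G$ and the norm, with the following property. Let $a\in C^\infty(\Omega,\mathfrak g)$ satisfy $\|a\|_{200}\leq\varepsilon_0L^{-20}$, and assume that $\exp a$ has trivial periodic data. Then $\exp a=(B\circ F)B^{-1}$ for some $B\in C^\infty(\Omega,G)$.
\end{theorem}

The exponents are chosen for convenience. What matters below is that the threshold is polynomial in $L$.

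\section{Two situations in which Theorem \ref{thm:local} applies}

In this section $A\colon\T\times J\to G$ has trivial periodic data.

\subsection{Rational circles}

\begin{proposition}\label{prop:rational}
For any connected Lie group $G$, the cocycle $A$ is solvable near every rational point of $J$.
\end{proposition}

\begin{proof}
Let the point be $p/q$ in lowest terms. By Lemma \ref{lem:renorm} with $w=(-p,q)$, we may assume that it is $0$. Then $A(\theta,0)=e$. We claim that if
\[
A=\exp\bigl(I^mc(\theta)+O(I^{m+1})\bigr)
\]
with $m\geq1$, then a conjugate of $A$ is $\exp O(I^{m+1})$.

For $m=1$, let $H\colon\R\to G$ solve $H'H^{-1}=c$ with $H(0)=e$. For $m\geq2$, let $H(\theta,I)=\exp(I^{m-1}\int_0^\theta c)$. In both cases $(H\circ F)^{-1}AH=\exp O(I^{m+1})$, uniformly for $0\leq\theta\leq1$. Multiply these identities at $I=1/n$ and $\theta=0,1/n,\dots,(n-1)/n$. Since $A^{(n)}(0,1/n)=e$, we obtain $H(1,1/n)=\exp O(n^{-m})$. Letting $n\to\infty$ gives $H(1)=e$ if $m=1$, and $\int_0^1c=0$ if $m\geq2$. So $H$ is $1$-periodic in $\theta$, which proves the claim.

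After twenty steps we have $A=\exp(I^{21}c(\theta,I))$ near $I=0$, with $c$ smooth. For $j=0$ and $L\to\infty$ we have $\|I^{21}c\|_{200}=O(L^{-21})$. Hence Theorem \ref{thm:local} applies for large $L$.
\end{proof}

\subsection{Irrational circles and compact groups}

\begin{proposition}\label{prop:compact}
If $G$ is compact, then $A$ is solvable near every irrational $I_0\in J$.
\end{proposition}

Embed $G$ in a unitary group. For $\theta_0\in\R$ and integers $0\leq m\leq q$, put
\[
W_{q,m}(s,t)=A^{(m)}\Bigl(\theta_0+\frac sq,\ I_0+\frac t{q^2}\Bigr).
\]

\begin{lemma}\label{lem:flat}
There is $\theta_0$ such that $W_{q,m}(s,t)-W_{q,m}(0,0)\to0$ as $q\to\infty$, in $C^\infty$ on bounded sets of $(s,t)$ and uniformly in $m\leq q$.
\end{lemma}

\begin{proof}
The map $W_{q,m}$ is a product of at most $q$ unitary factors, whose derivatives of order $r\geq1$ are $O(q^{-r})$. So it is bounded in every $C^r$ norm, and it suffices to prove uniform convergence.

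Let $X(\theta)=(A^{-1}\partial_\theta A)(\theta,I_0)$ and
\[
X_l=A^{(l)}(\theta_0,I_0)^{-1}X(\theta_0+lI_0)A^{(l)}(\theta_0,I_0).
\]
Apply Birkhoff's theorem to the function $g^{-1}X(\theta)g$ and the measure-preserving map $(\theta,g)\mapsto(\theta+I_0,A(\theta,I_0)g)$ of $\T\times G$. Whether the averages converge at $(\theta,g)$ does not depend on $g$. So we can choose $\theta_0$ such that $m^{-1}\sum_{l<m}X_l$ tends to a skew-Hermitian matrix $Y$.

The matrices $Z_m=W_{q,m}(0,0)^{-1}W_{q,m}(s,t)$ satisfy $Z_0=1$ and
\[
Z_{l+1}-Z_l=\frac1q\Bigl(s+\frac{lt}q\Bigr)X_lZ_l+O(q^{-2}).
\]
We have $\max_{m\leq q}\|\sum_{l<m}(X_l-Y)\|=o(q)$, and the increments of $(s+lt/q)Z_l$ are $O(1/q)$. Summation by parts therefore gives
\[
Z_m=1+\frac1q\sum_{l<m}\Bigl(s+\frac{lt}q\Bigr)YZ_l+o(1).
\]
By the discrete Gronwall inequality,
\begin{equation}\label{eq:Z}
Z_m=\exp\Bigl(\Bigl(\frac{sm}q+\frac{tm^2}{2q^2}\Bigr)Y\Bigr)+o(1),
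\end{equation}
uniformly for $m\leq q$ and bounded $(s,t)$.

Let $p/q$ be a convergent of $I_0$, and let $t=q^2(p/q-I_0)\in(-1,1)$. Then $W_{q,q}(s,t)=e$ for all $s$, so $Z_q$ does not depend on $s$. By \eqref{eq:Z}, $\exp(sY)=1$ for all $s$. Thus $Y=0$, and \eqref{eq:Z} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Let $p'/q'$ and $p/q$ be consecutive convergents of $I_0$ with $q'\leq3q/4$. There are infinitely many such pairs, because the denominators at least double every two steps. Apply \S\ref{sec:renorm} with $v=(-p',q')$, $w=(-p,q)$ and the point $\theta_0$ of Lemma \ref{lem:flat}. Then $|\alpha(I_0)|<1$. Since $q\ell_v-q'\ell_w=\pm1$, we have
\[
q\ell_v=\frac{\pm1}{1-\alpha q'/q},\qquad s=q\ell_v\,x,\qquad t=q^2\Bigl(\frac pq-I_0\Bigr)+\alpha\,q\ell_v .
\]
So $s$ and $t$ are bounded in every $C^r$ norm as functions of $(x,\alpha)\in[-1,1]^2$, uniformly in $q$. By Lemma \ref{lem:flat}, $A_v=W_{q,q'}$ and $A_w=W_{q,q}$ differ from constants by $o(1)$ in $C^\infty([-1,1]^2)$.

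The periodic data give $A_w=e$ at $\alpha=0$. At $\alpha=1$ they give $A_{w-v}=e$, and hence $A_v=A_w$. Therefore $A_v$ and $A_w$ both tend to $e$ in $C^\infty([-1,1]^2)$.

For $0\leq x\leq1$ choose $P=\exp(\chi(x)\log A_v(x-1,\alpha))$, where $\chi$ is a fixed smooth function equal to $0$ near $0$ and to $1$ near $1$. Then $P\to e$ in $C^\infty([-1,2]\times[-1,1])$, and so $A'\to e$ in $C^\infty(\T\times[-1,1])$. For large $q$, Theorem \ref{thm:local} applies to $A'$ with $j=0$ and $L=1$. We conclude by Lemma \ref{lem:renorm}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

\subsection{Outline of the proof}

We conjugate $\exp a$ repeatedly by a smoothed solution of the linear equation. The periodic data make the obstruction $\mathcal Ea$ superlinearly small at each step.

We use three standard facts about functions on $\Omega$ (see \cite[Part II]{H}). First, $\|f\|_r\leq C_s\|f\|_0^{1-r/s}\|f\|_s^{r/s}$ for $r\leq s$. Second, there are smoothing operators $S_N$, $N\geq1$, with
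\[
\|S_Nf\|_r\leq C_rN^{r-s}\|f\|_s\quad(s\leq r),\qquad\|f-S_Nf\|_0\leq C_sN^{-s}\|f\|_s .
\]
Third, if $\Psi$ is smooth near $0$ and $\Psi(0)=0$, then $\|\Psi(f)\|_r\leq C_r\|f\|_r$ whenever $\|f\|_0$ is below a fixed constant.

\subsection{Estimate of the obstruction}

\begin{lemma}\label{lem:obst}
If $\exp a$ has trivial periodic data and $\|a\|_5\leq1$, then $\|\mathcal Ea\|_0\leq CL\|a\|_5^{3/2}$.
\end{lemma}

\begin{proof}
At points where $nI\in\Z$ we have
\begin{equation}\label{eq:sum}
\Bigl|\sum_{l<n}a\circ F^l\Bigr|\leq Cn^2\|a\|_0^2 .
\end{equation}
Indeed, if $n\|a\|_0$ is below a small constant, this follows from the Campbell--Hausdorff formula and the periodic data. Otherwise it follows from the triangle inequality.

Put $\varepsilon=\|a\|_5$, which we may assume positive. For $k\neq0$, take the $k$-th Fourier coefficient of the sum in \eqref{eq:sum} with $n=|k|$. This gives $|\hat a_k|\leq C|k|\varepsilon^2$ on $Z_k$. Also $|\hat a_k|\leq C|k|^{-5}\varepsilon$. The geometric mean of these bounds is $Ck^{-2}\varepsilon^{3/2}$.

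For $k=0$, take $n=mL$. Then $|\hat a_0|\leq CmL\varepsilon^2$ on $m^{-1}\Z\cap[-1,1]$, so $|\hat a_0|\leq C(mL\varepsilon^2+\varepsilon/m)$ on $[-1,1]$. Choose $m=\lceil\varepsilon^{-1/2}\rceil$ and apply Lemma \ref{lem:linear}.
\end{proof}

\subsection{The iteration}

Let $N_*$ be a large constant. Put $\varepsilon_0=N_*^{-20}$, $N_0=N_*L$ and $N_{n+1}=N_n^{5/4}$. Starting from $a_0=a$, define
\[
b_n=S_{N_n}\mathcal Ra_n,\qquad\exp a_{n+1}=\exp(-b_n\circ F)\exp(a_n)\exp(b_n).
\]
Each $\exp a_n$ has trivial periodic data. We prove by induction that
\begin{equation}\label{eq:ind}
\|a_n\|_0\leq N_n^{-20},\qquad\|a_n\|_{200}\leq N_n^{20}.
\end{equation}

This holds for $n=0$. Assume it for $n$, and write $N=N_n\geq L$. By interpolation, $\|a_n\|_5\leq CN^{-19}$. Hence $\|b_n\|_0\leq CN^{-18}$, and $a_{n+1}$ is well defined. We have
\[
a_{n+1}=a_n-b_n\circ F+b_n+O(\|a_n\|_0^2+\|b_n\|_0^2).
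\]
By Lemmas \ref{lem:linear} and \ref{lem:obst},
\begin{align*}
\|a_{n+1}\|_0&\leq\|\mathcal Ea_n\|_0+2\|\mathcal Ra_n-b_n\|_0+CN^{-36}\\
&\leq C\bigl(N^{-55/2}+LN^{-198}\|a_n\|_{200}+N^{-36}\bigr)\leq CN^{-27}.
\end{align*}
For $r\geq2$ we also have
\begin{equation}\label{eq:high}
\|a_{n+1}\|_r\leq C_r(\|a_n\|_r+\|b_n\|_r)\leq C_rN^3\|a_n\|_r .
\end{equation}
Since $N_{n+1}^{20}=N^{25}$, these two estimates give \eqref{eq:ind} for $n+1$, provided that $N_*$ is large.

\subsection{End of the proof}

By \eqref{eq:high}, the sequence $N_n^{-20}\|a_n\|_r$ is bounded for every $r$. Interpolating between the norms $\|\cdot\|_0$ and $\|\cdot\|_{4r}$ gives $\|a_n\|_r=O(N_n^{-10})$. Hence $\sum_n\|b_n\|_r\leq C_rL\sum_n\|a_n\|_{r+2}<\infty$ for every $r$. So the maps $H_n=\exp b_0\cdots\exp b_{n-1}$ converge in $C^\infty$ to a map $B$. Passing to the limit in $(H_n\circ F)^{-1}(\exp a)H_n=\exp a_n$ proves the theorem. \qed

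\section{The example and the proofs of Theorems \ref{thm:class} and \ref{thm:example}}

Let $K$, $\gamma$ and $\tau$ be as in Theorem \ref{thm:example}. In this section $\|\cdot\|_r$ is the $C^r$ norm in $(\theta,I)$, and constants are independent of $n$.

\subsection{Choice of the parameters}

Fix an integer $\nu>\tau$ and a large integer $Q_1$. For $n\geq1$ put
\[
Q_{n+1}=Q_n^{4\nu},\qquad L_n=Q_n^{\nu+2},\qquad k_n=2^{n+2},\qquad\lambda_n=1+\frac{20}{k_n}.
\]
We take $Q_1$ so large that $\gamma Q_1^{\nu-\tau}\geq4$ and
\begin{equation}\label{eq:Qk}
2Q_n^{-1/2}\leq\tfrac14k_n^{-2}\quad\text{for all }n.
\end{equation}

A {\it window of level $n$} is an interval $[j/L_n,(j+1)/L_n]$, $j\in\Z$, which meets $K$. Points of $K$ are at distance at least $4L_n^{-\nu-1}$ from $L_n^{-1}\Z$, and $L_{n+1}=L_n^{4\nu}$. So each window of level $n+1$ lies in a window of level $n$, at distance at least $3L_n^{-\nu-1}$ from its ends. We can therefore choose smooth functions $\varphi_n,\psi_n\colon\R\to[0,1]$, with $C^r$ norms at most $Q_n^{C_r}$, such that:
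\begin{itemize}
\item $\psi_n$ is supported in the union of the interiors of the windows of level $n$;
\item $\psi_n=1$ on the support of $\varphi_n$;
\item $\varphi_n=1$ on all windows of level $n+1$.
\end{itemize}

In each window of level $n$ choose a point $I_*\in K$. By Dirichlet's theorem there are integers $p$ and $1\leq q\leq Q_n$ with $|qI_*-p|\leq1/Q_n$. By the assumption on $K$, $|qI_*-p|\geq4Q_n^{-\nu}$. Over this window define
\[
x_n=q\theta\in\T,\qquad\delta_n=qI-p,\qquad T_n=1/|\delta_n|.
\]
The function $\delta_n$ varies by at most $Q_n^{-\nu-1}$ on the window. Hence
\begin{equation}\label{eq:T}
x_n\circ F=x_n+\delta_n,\qquad Q_n/2\leq T_n\leq Q_n^\nu .
\end{equation}
On windows of level $n\geq2$ put $\alpha_n=\delta_n/\delta_{n-1}$, so that $|\alpha_n|\leq2Q_n^{-3/4}$. By \eqref{eq:Qk},
\begin{equation}\label{eq:small}
|\delta_n|\leq\tfrac14k_n^{-2},\qquad|\alpha_n|\leq\tfrac14k_n^{-2}.
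\end{equation}

Finally, write $k=k_n$ and choose a smooth zigzag function $z_n\colon\T\to\R$ and a number $h_n>0$ such that:
\begin{itemize}
\item $z_n=(-1)^ih_n$ within distance $k^{-2}$ of $i/k$, and $z_n$ is monotone between consecutive points $i/k$;
\item $|z_n'|\leq1$, with equality at distance at least $2k^{-2}$ from $k^{-1}\Z$.
\end{itemize}
Then $(k-4)/k^2\leq2h_n\leq1/k$. For $1\leq i<k$, choose a smooth function $\chi_{n,i}\colon\R\to[0,1]$ which equals $0$ for $x\leq i/k-\frac14k^{-2}$ and $1$ for $x\geq i/k+\frac14k^{-2}$. All these functions can be taken with $C^r$ norms at most $C_rk^{2r}$.

\subsection{Construction of the coboundaries}

For $y\in\T$ and $I$ in a window of level $n$, put
\[
u_n(y)=\varphi_n\lambda_nT_n\,z_n(y),\qquad M_n=\lambda_nT_nh_n .
\]
Here and below the dependence on $I$ is suppressed. We shall define smooth maps $\Gamma_n\colon\T\times\R\to\SL$ which equal $e$ outside the windows of level $n$, and which have the form
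\begin{equation}\label{eq:Gamma}
\Gamma_n=E_n\,D(u_n(y_n))
\end{equation}
over them. For $n=1$ take $E_1=e$ and $y_1=x_1$.

Over a window of level $n+1$, write $k=k_n$, $\alpha=\alpha_{n+1}$ and $\chi_i=\chi_{n,i}$. Let $x\in[0,1)$ be the representative of $x_n$, and put
\[
y_{n+1}=x_{n+1}-\alpha x,\qquad s=\frac{u_{n+1}(y_{n+1}+\alpha)-u_{n+1}(y_{n+1})}{k-4}.
\]
Let $g_1,\dots,g_{k-1}$ be given by \eqref{eq:g} with this $s$ and with $\psi=\psi_{n+1}$. Define
\[
E_{n+1}=U_{k-1}\bigl(\chi_{k-1}(x)g_{k-1}\bigr)\cdots U_1\bigl(\chi_1(x)g_1\bigr).
\]
Since $T_{n+1}|\alpha|=T_n$, we have
\begin{equation}\label{eq:s}
|s|\leq\frac{\lambda_{n+1}T_n}{k-4}.
\end{equation}

The two factors of $\Gamma_{n+1}$ may jump at $x_n=0$, but their product is smooth. Indeed, $E_{n+1}=e$ for $x\leq1/(2k)$. At every point either $\psi=1$ or $s=0$. So for $x\geq1-1/(2k)$, Lemma \ref{lem:word} gives $E_{n+1}=D((k-4)s)$, and hence $\Gamma_{n+1}=D(u_{n+1}(y_{n+1}+\alpha))$. Thus, if $x_n$ has a representative $x'$ with $|x'|\leq1/(2k)$, then
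\begin{equation}\label{eq:seam}
\Gamma_{n+1}=D\bigl(u_{n+1}(x_{n+1}-\alpha x')\bigr).
\end{equation}
Near the ends of the window $\varphi_{n+1}=\psi_{n+1}=0$, so $\Gamma_{n+1}=e$ there.

Now put
\[
B_0=e,\qquad B_n=\Gamma_1\cdots\Gamma_n,\qquad A_n=(B_n\circ F)B_n^{-1}.
\]
Over the windows of level $n$ we have $B_n=P_nD(u_n(y_n))$, where $P_n=B_{n-1}E_n$.

\begin{lemma}\label{lem:step}
Consider a point over a window of level $n+1$. If $|x-i/k|<\frac34k^{-2}$ for some $1\leq i<k$, then
\[
A_n^{-1}A_{n+1}=P_n\,U_i\Bigl(e^{-2M_n}\bigl(\chi_i(x+\delta_n)-\chi_i(x)\bigr)g_i\Bigr)\,P_n^{-1}.
\]
If $|x-i/k|>\frac12k^{-2}$ for all $1\leq i<k$, then $A_{n+1}=A_n$.
\end{lemma}

\begin{proof}
We have $A_n^{-1}A_{n+1}=B_n\Delta B_n^{-1}$ with $\Delta=(\Gamma_{n+1}\circ F)\Gamma_{n+1}^{-1}$. The quantity $x_{n+1}-\alpha x$ is unchanged when $x$ increases by $\delta_n$ and $x_{n+1}$ increases by $\delta_{n+1}$. So if $x+\delta_n\notin[0,1)$, then $\Delta=e$ by \eqref{eq:seam}. Otherwise $y_{n+1}$ and all the $g_l$ are unchanged by $F$, and only the numbers $\chi_l(x)$ can change.

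In the second case of the lemma none of them changes, by \eqref{eq:small}. In the first case, at both $x$ and $x+\delta_n$ we have $\chi_l=1$ for $l<i$ and $\chi_l=0$ for $l>i$. Hence
\[
\Delta=U_i\bigl((\chi_i(x+\delta_n)-\chi_i(x))g_i\bigr).
\]
By \eqref{eq:small}, $y_n$ is within $\frac14k^{-2}$ of $x_n$, and so within $k^{-2}$ of $i/k$. As $\varphi_n=1$, this gives $B_n=P_nD((-1)^iM_n)$. Now apply \eqref{eq:contract}.
\end{proof}

\subsection{Estimates}

\begin{lemma}\label{lem:est}
For every $r$,
\[
\|P_n^{\pm1}\|_r\leq\exp(C_rQ_n^{1/4}),\qquad\|A_n^{-1}A_{n+1}-e\|_r\leq C_r\exp(-Q_n^{3/4}).
\]
In the first bound the norm is taken over the windows of level $n$, away from the jump set $x_{n-1}=0$ if $n\geq2$.
\end{lemma}

\begin{proof}
Over a window of level $n+1$, and away from $x_n=0$, the functions
\[
u_{n+1}(y_{n+1}),\quad s,\quad\psi_{n+1},\quad M_n,\quad\chi_i(x),\quad\chi_i(x+\delta_n)
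\]
have $C^r$ norms at most $Q_n^{C_r}$. This follows from the chain rule, from \eqref{eq:T}, and from $Q_{n+1}=Q_n^{4\nu}$. Hence every derivative of $\chi_i(x)g_i$ of order at most $r$ is bounded pointwise by $Q_n^{C_r}e^{|s|}$.

By \eqref{eq:s} and \eqref{eq:T} we have $k_n|s|\leq CQ_n^\nu$. Also $k_n\log Q_n\leq CQ_n$. Multiplying the bounds for the $k_n-1$ factors gives
\[
\|E_{n+1}\|_r\leq\exp(C_rQ_n^\nu).
\]
Since $|u_n|\leq CQ_n^\nu$, formula \eqref{eq:Gamma} yields $\|\Gamma_n\|_r\leq\exp(C_rQ_n^\nu)$. The same kind of bound holds for $B_n$, because $\sum_{m\leq n}Q_m^\nu\leq2Q_n^\nu$. As $Q_{n-1}^\nu=Q_n^{1/4}$, the estimate for $P_n=B_{n-1}E_n$ follows. Inversion in $\SL$ only permutes entries and changes signs, so it holds for $P_n^{-1}$ too.

For the second estimate, write $k=k_n$. By \eqref{eq:s} and the lower bound for $h_n$,
\[
2M_n-|s|\geq\frac{T_n}k\left[\Bigl(1+\frac{20}k\Bigr)\Bigl(1-\frac4k\Bigr)-\frac{1+10/k}{1-4/k}\right]=\frac{T_n}{k^2}\bigl(2+O(1/k)\bigr).
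\]
For large $n$ this is at least $Q_n/(2k_n^2)$. The derivatives of order at most $r$ of the argument of $U_i$ in Lemma \ref{lem:step} are bounded pointwise by $Q_n^{C_r}e^{|s|-2M_n}$. Outside the windows of level $n+1$ we have $A_{n+1}=A_n$. Therefore, for large $n$,
\[
\|A_n^{-1}A_{n+1}-e\|_r\leq\exp\Bigl(C_rQ_n^{1/4}-\frac{Q_n}{2k_n^2}\Bigr).
\]
This proves the lemma, since $k_n=2^{n+2}$ while $Q_n$ grows doubly exponentially.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

By Lemma \ref{lem:est}, the cocycles $A_n$ converge in $C^\infty$ to a cocycle $A\colon\T\times\R\to\SL$, and
\begin{equation}\label{eq:tail}
\|A-A_n\|_0\leq C\exp(-Q_n^{3/4}).
\end{equation}
Every $I\notin K$ has a neighborhood which meets no window of sufficiently high level. Over this neighborhood the sequence $B_n$ is eventually constant. So $A$ is a smooth coboundary over $\T\times(\R\setminus K)$. Since $K$ contains no rational number, $A$ has trivial periodic data.

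Now fix $I\in K$. It lies in a window of each level, and $\varphi_n(I)=1$ for all $n$. Let $N=\lfloor Q_n^{1/2}\rfloor$, with $n\geq2$. We have $A_n^{(N)}=(B_n\circ F^N)B_n^{-1}$ and $B_n=P_nD(u_n(y_n))$. Moreover
\[
|u_n(y_n)-u_n(x_n)|\leq\lambda_nT_n|\alpha_n|=\lambda_nT_{n-1}=O(Q_n^{1/4}).
\]
With Lemma \ref{lem:est}, this gives
\[
\log\|A_n^{(N)}(\theta,I)\|=|u_n(x_n+N\delta_n)-u_n(x_n)|+O(Q_n^{1/4}).
\]
The first term on the right is at most $\lambda_nN$. By \eqref{eq:Qk} we have $N|\delta_n|\leq k_n^{-2}$, so this term equals $\lambda_nN$ whenever $\dist(x_n,k_n^{-1}\Z)\geq3k_n^{-2}$. The set of such $\theta$ has measure $1-6/k_n$. Since $\lambda_n\to1$, we conclude that
\[
\frac1N\int_\T\log\|A_n^{(N)}(\theta,I)\|\,d\theta\longrightarrow1\qquad(n\to\infty).
\]
By \eqref{eq:tail},
\[
\|A^{(N)}-A_n^{(N)}\|_0\leq NC^N\exp(-Q_n^{3/4})\longrightarrow0.
\]
Matrices in $\SL$ have norm at least $1$, so the same limit holds with $A$ in place of $A_n$. Thus $\Lambda(I)=1$. \qed

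\subsection{Proof of Theorem \ref{thm:class}}

Clearly $(i)$ implies $(ii)$.

Assume $(iii)$. We prove $(i)$ by induction on $\dim G$. If $R$ is trivial, then $G$ is compact, and $(i)$ follows from Propositions \ref{prop:rational} and \ref{prop:compact} and Lemma \ref{lem:glue}. Otherwise, let $V$ be the closure of the last non-trivial term of the derived series of $R$. It is a closed connected abelian normal subgroup of $G$ of positive dimension, and $G/V$ satisfies $(iii)$. By induction, the projection of $A$ to $G/V$ is the coboundary of a smooth map. This map has a smooth lift $H\colon\T\times J\to G$, because a principal bundle over $\T\times J$ with connected structure group is trivial. The cocycle $(H\circ F)^{-1}AH$ has trivial periodic data and takes values in $V\cong\R^m\times\T^l$. Its first component is a smooth coboundary by Corollary \ref{cor:vector}, and its second by the compact case. This proves $(i)$.

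Finally, assume that $(iii)$ fails. Then a Levi factor of $\mathfrak g$ is not of compact type, so $\mathfrak g$ contains a copy of $\mathfrak{sl}(2,\R)$. Let $\rho$ be the corresponding homomorphism from the universal cover of $\SL$ to $G$. Choose a set $K\subset J$ of positive measure as in Theorem \ref{thm:example}, and take the maps $A$, $A_n$ and $B_n$ constructed above.

These maps equal $e$ for large $I$. So they have unique lifts $\widetilde A$, $\widetilde A_n$ and $\widetilde B_n$ to the universal cover which equal $e$ for large $I$. By uniqueness, $\widetilde A_n=(\widetilde B_n\circ F)\widetilde B_n^{-1}$. Since $A_n\to A$ uniformly, $\widetilde A_n\to\widetilde A$. Hence $\mathcal A=\rho\circ\widetilde A$ is a $G$-valued cocycle with trivial periodic data.

Restricting the adjoint representation to $\mathfrak{sl}(2,\R)$ shows that $\|\Ad\mathcal A^{(n)}\|\geq c\|A^{(n)}\|^2$ for some $c>0$. By Kingman's subadditive ergodic theorem, this tends to infinity almost everywhere on $\T\times K$. If $B$ were a measurable solution for $\mathcal A$, then almost everywhere
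\[
\|\Ad\mathcal A^{(n)}\|\leq\|\Ad(B\circ F^n)\|\,\|\Ad B^{-1}\|.
\]
By Poincar\'e recurrence, at almost every point of $\T\times K$ the right side is bounded along a subsequence. This is a contradiction, so $(ii)$ fails. \qed

\end{document}
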